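\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\GM}{{\mathcal{GM}}}

\numberwithin{equation}{section}

\title[Gushel--Mukai fourfolds of discriminant 20]{A Pfaffian proof of the rationality of Gushel--Mukai fourfolds of discriminant 20}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without computer algebra, of the theorem of Hoff and Staglian\`o that every Gushel--Mukai fourfold of discriminant $20$ is rational. For a general such fourfold, the birational map to $\PP^4$ is given by the kernel of a skew-symmetric $7\times7$ matrix of linear forms.
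\end{abstract}

\maketitle

\section*{Introduction}

Gushel--Mukai (GM) fourfolds are the smooth complex Fano fourfolds of Picard number $1$, index $2$ and degree $10$. Their moduli space has dimension $24$. Those with an extra Hodge class fill out countably many hypersurfaces $\GM_d$, indexed by a discriminant $d$ (see \cite{DIM}). The very general GM fourfold is irrational by \cite{BMP}, while those in $\GM_{10}$ are rational (see \cite[Section~7]{DIM} and \cite{KT}).

Hoff and Staglian\`o proved in \cite{HS} that a general member of $\GM_{20}$ contains a rational surface $S$ of degree $9$ and sectional genus $2$, and that every member of $\GM_{20}$ is rational. Their proof rests on three facts obtained with \emph{Macaulay2}: the surface $S$ embeds in a del Pezzo fivefold $Y$ with a prescribed class; it is rigid in a general quadratic section of $Y$ through it; and a general point of $Y$ lies on a unique $3$-secant conic to $S$ contained in $Y$. Russo and Staglian\`o then gave a geometric construction of these surfaces (see the expanded version of \cite{RS3}), and Staglian\`o turned the other two verifications into general algorithms (see \cite{Sta1,Sta2}). We know of no earlier proof of the theorem that is independent of machine computation.

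In Theorems~\ref{thm:family} and~\ref{thm:rational} we prove both results by hand. The surface $S$ is a quintic del Pezzo surface, and everything is deduced from one rank two bundle $E$ on it, a twist of the pull-back of $T_{\PP^2}$. This bundle has seven sections and determinant $\cO_S(1)$, so the wedge product of sections is a skew-symmetric $7\times7$ matrix $\Omega$ of linear forms on $\PP^8$. The Pfaffians of a general principal $5\times5$ block define $Y$. The kernel of $\Omega$ maps a general quadratic section of $Y$ through $S$ birationally onto $\PP^4$. The rigidity of $S$ comes down to the fact that a nonzero endomorphism of $\cO_{\PP^1}(-3)$ is invertible. The only example to be checked is a list of ten linear forms, given in Section~\ref{sec:example}.

The choice of $S$ and the outline of the argument (a parameter count in the manner of \cite{Nuer}, followed by specialization) are those of \cite{HS}. The use of congruences of secant curves is due to Russo and Staglian\`o \cite{RS1}. Mapping a variety to a Grassmannian by a rigid bundle is Mukai's method \cite{Mukai}. The matrix $\Omega$ is an instance of the construction of Landsberg and Ottaviani \cite{LO}, and the idea of reading secant spaces off the kernel of such a matrix appears in \cite{OO}. No result of \cite{HS} or \cite{RS3} is used below.

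\section{Background on Gushel--Mukai fourfolds}\label{sec:background}

We collect here the general facts that we need. We work over $\mathbb C$, and $\PP(V)$ is the space of lines in a vector space $V$.

Let $\dim V=5$. We view $\GG=\GG(1,4)\subset\PP(\bigwedge^2V^\vee)$ as the variety of skew forms of rank $2$ on $V$, or equivalently of $2$-dimensional quotients of $V$. Its ideal is generated by five Pfaffian quadrics, and it carries the tautological sequence
\begin{equation}\label{eq:taut}
0\to\cK\to V\otimes\cO_\GG\to\cE\to0,\qquad c_1(\cE)=\sigma_1,\quad c_2(\cE)=\sigma_{1,1}.
\end{equation}
The normal bundle of $\GG$ is $(\bigwedge^2\cK^\vee)(1)\simeq\cK(2)$. A bivector of rank $4$ in $\bigwedge^2V$ defines a smooth hyperplane section $Y=\GG\cap\PP^8$, called a \emph{del Pezzo fivefold}, and
\begin{equation}\label{eq:normalY}
N_{Y/\PP^8}\simeq\cK(2)|_Y .
\end{equation}
The smooth quadratic sections $X$ of $Y$ are the \emph{ordinary} GM fourfolds; they satisfy $\omega_X\simeq\cO_X(-2)$. The embedding $X\subset\GG$ is intrinsic: every isomorphism between ordinary GM fourfolds is induced by a linear isomorphism between the corresponding $5$-dimensional spaces (see \cite[Theorems~2.3 and~2.9]{DK1}).

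The coarse moduli space $\mathcal M$ of GM fourfolds is irreducible of dimension $24$ (see \cite{DIM,DK3}). By definition, $[X]\in\GM_d$ if $H^4(\GG,\mathbb Z)$ is contained in a primitive sublattice of $H^4(X,\mathbb Z)\cap H^{2,2}(X)$ of rank $3$ and discriminant $d$. This forces $d\equiv0,2,4\pmod 8$ by \cite[Lemma~6.1]{DIM}. We have $\GM_{20}=\mathfrak p^{-1}(\mathcal D_{20})$, where $\mathfrak p:\mathcal M\to\mathcal D$ is the period map and $\mathcal D_{20}\subset\mathcal D$ is an irreducible hypersurface (see \cite[Corollary~6.3]{DIM}). The map $\mathfrak p$ is open by \cite[Theorem~4.4]{DIM}, and its fibres are irreducible (see \cite{DK2} and \cite[Corollary~6.3]{DK3}). Hence $\GM_{20}$ is an irreducible closed subset of $\mathcal M$ of dimension at most $23$.

Suppose that a GM fourfold $X$ contains a smooth surface $S$, with hyperplane class $H$ and with class $a\sigma_{3,1}+b\sigma_{2,2}$ in $\GG$. Thus $a+b=H^2$ and $b=c_2(\cE|_S)$. By \cite[Section~7]{DIM}, the lattice spanned by $H^4(\GG,\mathbb Z)$ and $[S]$ has discriminant
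\begin{equation}\label{eq:disc}
4(S)^2_X-2b^2-2(a-b)^2,\quad\text{where}\quad (S)_X^2=3a+4b+2H\cdot K_S+2K_S^2-12\chi(\cO_S).
\end{equation}

Finally, we use the theorem of Kontsevich and Tschinkel \cite[Theorem~1]{KT}: if the geometric generic fibre of a smooth projective family over a smooth connected curve is rational, then so is every closed fibre. The hypothesis holds as soon as the very general closed fibre is rational. Consequently, if the general member of an irreducible closed subset of $\mathcal M$ is rational, then all its members are.

\section{The fourfolds of discriminant 20}\label{sec:main}

Let $P=\PP^1\times\PP^2$, with coordinates $(t_0:t_1)$ and $(x_1:x_2:x_3)$, and let $S\subset P$ be the surface defined by
\[
f=(t_0+t_1)x_1^2+t_0x_2^2+t_1x_3^2 .
\]
The projection $\pi:S\to\PP^1$ is a conic bundle, and the projection $\rho:S\to\PP^2$ is the blow-up of the four points $(1:\pm i:\pm i)$. So $S$ is the quintic del Pezzo surface, and $H^0(T_S)=0$. Let $F$ and $L$ be the classes of $\cO_S(1,0)$ and $\cO_S(0,1)$, and put $H=2F+L$. Then
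\[
F^2=0,\quad F\cdot L=2,\quad L^2=1,\quad K_S=-F-L,\quad H^2=9,\quad H\cdot K_S=-7 .
\]
The $9$-dimensional space $R=H^0(\cO_P(2,1))=H^0(\cO_S(H))$ gives embeddings
\[
S\subset P\subset\PP^8=\PP(R^\vee),
\]
where $S$ has degree $9$ and sectional genus $2$. This is the surface of \cite{HS}. Indeed, the quadratic transformation centred at three of the four points turns $|H|=|F-K_S|$ into the system of plane quartics with one double and three simple base points.

The Segre--Veronese variety $P\subset\PP^8$ is projectively normal and is cut out by $45-30=15$ quadrics. The sheaf $\cI_{S/P}\otimes\cO_{\PP^8}(2)\simeq\cO_P(3,0)$ is generated by its four sections. Therefore $S$ is cut out as a scheme by quadrics, and $h^0(\cI_{S/\PP^8}(2))=19$.

Define $E=\rho^*(T_{\PP^2}(-1))\otimes\cO_S(F)$ and $W=H^0(E)$. The Euler sequence reads
\begin{equation}\label{eq:euler}
0\to\cO_S(F-L)\to\cO_S(F)^{\oplus3}\to E\to0 .
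\end{equation}

\begin{lemma}\label{lem:E}
The bundle $E$ is globally generated and simple, with $\det E=\cO_S(H)$, $c_2(E)=3$ and $H^1(E^\vee)=0$. Moreover $\pi_*E\simeq\cO_{\PP^1}(1)^{\oplus3}\oplus\cO_{\PP^1}$, so that $\dim W=7$.
\end{lemma}

\begin{proof}
Global generation and the Chern classes follow from \eqref{eq:euler}, and $\operatorname{End}(E)=\operatorname{End}(T_{\PP^2})=\mathbb C$. We have $H^1(\cO_S(-F))=0$, and $H^0(\cO_S(L-F))=0$ because $(L-F)\cdot L<0$. So the dual of \eqref{eq:euler} gives $H^1(E^\vee)=0$. Since $\cO_S(F-L)=\omega_{S/\PP^1}$, pushing \eqref{eq:euler} forward gives an exact sequence $0\to\cO_{\PP^1}(1)^{\oplus3}\to\pi_*E\to\cO_{\PP^1}\to0$, which must split.
\end{proof}

The wedge product of two sections of $E$ is an element of $R$. Each $y\in R^\vee$ thus defines a skew form on $W$,
\[
\Omega_y(s,s')=y(s\wedge s').
\]
If $y$ represents a point $p\in S$, then $\Omega_y$ is the pull-back of an area form on the fibre $E_p$ by the evaluation map $W\to E_p$, so it has rank $2$. For a $5$-dimensional subspace $V\subset W$, let $Y_V\subset\PP^8$ be the scheme defined by the $4\times4$ Pfaffians of $\Omega_y|_V$. It contains $S$.

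\begin{lemma}\label{lem:V}
The following hold for all $V$ in a dense open subset $\mathcal U$ of $\operatorname{Gr}(5,W)$:
\begin{enumerate}[\rm(i)]
\item the map $\bigwedge^2V\to R$ is onto, and its kernel is spanned by a bivector of rank $4$;
\item $P\not\subset Y_V$;
\item the map $V\otimes\cO_{\PP^1}\to\pi_*E$ is onto.
\end{enumerate}
For $V\in\mathcal U$, the scheme $Y_V$ is a del Pezzo fivefold, $\cE|_S=E$ as quotients of $V\otimes\cO_S$, and $[S]=6\sigma_{3,1}+3\sigma_{2,2}$. A general quadratic section of $Y_V$ containing $S$ is smooth.
\end{lemma}

\begin{proof}
The three conditions are open. Section~\ref{sec:example} exhibits a subspace satisfying (i) and (ii). Condition (iii) holds for general $V$, since five general sections of a globally generated bundle of rank $4$ generate it outside codimension $2$.

By (i), the map $y\mapsto\Omega_y|_V$ identifies $\PP^8$ with a hyperplane of $\PP(\bigwedge^2V^\vee)$ and $Y_V$ with a smooth hyperplane section of $\GG$. It sends $p\in S$ to the quotient $V\to E_p$. Hence $\cE|_S=E$, which gives $b=3$ and $a=6$.

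Since $\cI_{S/Y_V}(2)$ is globally generated, the zero locus of a general section is smooth outside $S$ by Bertini's theorem. It is smooth along $S$ because a general section of the globally generated rank $3$ bundle $N^\vee_{S/Y_V}(2H)$ on the surface $S$ vanishes nowhere.
\end{proof}

Let $B$ be the variety of pairs $(V,X)$, where $V\in\mathcal U$ and $X$ is a smooth quadratic section of $Y_V$ containing $S$. It is a dense open subset of a projective bundle over $\mathcal U$ with fibres of dimension $19-5-1=13$. Hence $B$ is irreducible of dimension $10+13=23$.

\begin{lemma}\label{lem:rigid}
For every $(V,X)\in B$ we have $H^0(N_{S/X})=0$.
\end{lemma}

\begin{proof}
Write $Y=Y_V$ and $N=N_{S/\PP^8}$. The bundle $N_{S/X}$ has rank $2$ and determinant $K_S+2H$, so $H^0(N_{S/X})$ is Serre dual to $H^2(N_{S/X}(-2H))$. By \eqref{eq:normalY}, the twisted normal bundle sequences are
\begin{gather*}
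0\to N_{S/X}(-2H)\to N_{S/Y}(-2H)\to\cO_S\to0,\\
0\to N_{S/Y}(-2H)\to N(-2H)\to\cK|_S\to0 .
\end{gather*}
As $H^1(\cO_S)=0$, it suffices to show that $H^2(N_{S/Y}(-2H))=0$. This follows from the next two claims.

\smallskip
\emph{Claim 1: $H^2(N(-2H))=0$.}
The dual space is $H^0(N^\vee(H+F))$. Now $N^\vee(H)$ is the subbundle of $R\otimes\cO_S$ whose fibre at $p$ consists of the sections of $\cO_S(H)$ vanishing to order at least $2$ at $p$. A section of $N^\vee(H+F)$ is therefore given by a pair $h_0,h_1\in R$ such that $h_0+ch_1$ vanishes doubly along the conic $\pi^{-1}(1:c)$, for general $c\in\mathbb C$. This means that $h_0+ch_1\in(t_1-ct_0)^2H^0(\cO_S(L))$. So the polynomial $h_0+ch_1$ in the variables $c,t,x$ is divisible by $(t_1-ct_0)^2$. Having degree at most $1$ in $c$, it is zero.

\smallskip
\emph{Claim 2: the map $H^1(N(-2H))\to H^1(\cK|_S)$ is onto.}
It is enough to show that the composition
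\[
\alpha:\ \cO_S(-3F)=N_{S/P}(-2H)\longrightarrow N(-2H)\longrightarrow\cK|_S
\]
is bijective on $H^1$. By (ii), some quadric containing $Y$ restricts on $P$ to $gf$, where $g(t_0,t_1)$ is a nonzero cubic form. Thus $P$ is not tangent to $Y$ at a general point of $S$, that is, $\alpha\neq0$. Restricting \eqref{eq:taut} to $S$ and pushing forward, we get
\[
0\to\pi_*(\cK|_S)\to V\otimes\cO_{\PP^1}\to\pi_*E\to R^1\pi_*(\cK|_S)\to0 .
\]
Since $\pi_*E$ has rank $4$ and degree $3$, condition (iii) gives $R^1\pi_*(\cK|_S)=0$ and $\pi_*(\cK|_S)\simeq\cO_{\PP^1}(-3)$. By adjunction, $\pi_*\alpha$ is a nonzero map $\cO_{\PP^1}(-3)\to\cO_{\PP^1}(-3)$, hence an isomorphism. As $R^1\pi_*\cO_S(-3F)=0$ too, the Leray spectral sequence shows that $\alpha$ is bijective on $H^1$.
\end{proof}

\begin{theorem}\label{thm:family}
The moduli map $B\to\mathcal M$ has finite fibres, and its image is dense in $\GM_{20}$. In particular, the irreducible hypersurface $\GM_{20}=\mathfrak p^{-1}(\mathcal D_{20})$ is the closure of the family of GM fourfolds containing a copy of $S\subset\PP^8$ of class $6\sigma_{3,1}+3\sigma_{2,2}$.
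\end{theorem}

\begin{proof}
If a GM fourfold $X$ contains such a surface, then \eqref{eq:disc} gives $(S)_X^2=14$ and a lattice of discriminant $20$. This lattice is primitive, as otherwise its saturation would have the excluded discriminant $5$. So $[X]\in\GM_{20}$. Since $\dim B=23$ and $\GM_{20}$ is irreducible of dimension at most $23$, it remains to prove that the fibres are finite.

Fix $[X_0]\in\mathcal M$. For each $(V,X)\in B$ over $[X_0]$, choose an isomorphism $X\simeq X_0$ and let $j:S\to X_0$ be the resulting embedding. By Lemma~\ref{lem:rigid} and $H^0(T_S)=0$, we have $H^0(j^*T_{X_0})=0$. Thus $j$ is an isolated point of the scheme $\operatorname{Mor}(S,X_0)$, and there are at most countably many such points.

Suppose that $(V,X)$ and $(V',X')$ give the same $j$. Then some isomorphism $X\to X'$ is the identity on $S$. It is induced by a linear isomorphism $\gamma:V'\to V$. In particular it is a projectivity fixing $S$ pointwise, so $X=X'$. Also, $\gamma$ identifies the two tautological quotient bundles, and so gives an automorphism of $E$ that carries $V'\subset W$ to $V\subset W$. Since $E$ is simple, $V=V'$. The fibre over $[X_0]$ is therefore countable, hence finite.
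\end{proof}

Let $\kappa:\PP^8\dashrightarrow\PP(W)$ be the map $y\mapsto\ker\Omega_y$, defined on the open set where $\Omega_y$ has rank $6$. The next proof shows that this set is not empty.

\begin{theorem}\label{thm:rational}
For general $(V,X)\in B$, the map $\kappa$ restricts to a birational map $X\dashrightarrow\PP(V)=\PP^4$. Every GM fourfold in $\GM_{20}$ is rational.
\end{theorem}

\begin{proof}
The triples $(V,X,[s])$ with $(V,X)\in B$ and $[s]\in\PP(V)$ form an irreducible variety. We may reach a general triple by choosing first a general $s\in W$, then a general $V$ containing $s$, and then a general $X$.

\smallskip
\emph{The choice of $s$.}
By Lemma~\ref{lem:E}, the zero scheme $Z$ of $s$ consists of three reduced points $p_1,p_2,p_3$. Consider the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\cO_S\xrightarrow{\ s\ }E\xrightarrow{\ s\wedge\ }\cI_Z(H)\to0 .
\end{equation}
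It shows that $\cI_Z(H)$ is globally generated and that $H^0(\cI_Z(H))=s\wedge W$ has dimension $6$. Hence $Z$ spans a plane $\Pi$, we have $\Pi\cap S=Z$ as schemes, and
\begin{equation}\label{eq:plane}
\Pi=\{y\in\PP^8 : s\in\ker\Omega_y\}.
\end{equation}
Tensoring \eqref{eq:koszul} with $E^\vee\simeq E(-H)$ gives $h^0(E\otimes\cI_Z)=1$, because $E$ is simple and $H^1(E^\vee)=0$. So evaluation is an isomorphism
\[
W/\langle s\rangle\simeq E_{p_1}\oplus E_{p_2}\oplus E_{p_3}.
\]
Write the points of $\Pi$ as $y=\lambda_1p_1+\lambda_2p_2+\lambda_3p_3$. On $W/\langle s\rangle$ we then have
\[
\Omega_y=\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3,
\]
where $\omega_i$ is an area form on $E_{p_i}$. This form has rank $6$ exactly when $\lambda_1\lambda_2\lambda_3\ne0$. By \eqref{eq:plane}, the fibre $\kappa^{-1}([s])$ is the complement in $\Pi$ of the triangle with vertices $p_1,p_2,p_3$.

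\smallskip
\emph{The choice of $V$.}
The scheme $\Gamma=Y_V\cap\Pi$ is defined by the vanishing of $\Omega_y\wedge\Omega_y$ on the $4$-dimensional space $V/\langle s\rangle$. Its equation is
\[
c_{12}\lambda_1\lambda_2+c_{13}\lambda_1\lambda_3+c_{23}\lambda_2\lambda_3=0,
\]
where $c_{ij}$ is the determinant of the projection $V/\langle s\rangle\to E_{p_i}\oplus E_{p_j}$. As $V$ is general, no $c_{ij}$ is zero. So $\Gamma$ is a smooth conic which meets the triangle only at its vertices.

\smallskip
\emph{The choice of $X$.}
The quadrics through $S$ cut on $\Gamma$ a linear system of degree $4$, whose base scheme is $S\cap\Gamma=Z$. Hence $X\cap\Gamma=\{p_1,p_2,p_3,y\}$ with $y\notin Z$. It follows that $X\cap\kappa^{-1}([s])=\{y\}$.

\smallskip
We have shown that, for general $(V,X)$, a general point of $\PP(V)$ has exactly one preimage in $X$. The closure of $\kappa(X)$ is irreducible of dimension at most $4$ and contains $\PP(V)$, so it equals $\PP(V)$, and $\kappa|_X$ is birational. By Theorem~\ref{thm:family}, the general member of $\GM_{20}$ is rational. By the theorem of Kontsevich and Tschinkel, so is every member.
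\end{proof}

\begin{remark}
The components of $\kappa$ are the $6\times6$ Pfaffians of $\Omega$. These cubics are singular along $S$, where $\Omega$ has rank $2$. The conics $\Gamma$ are the general fibres of $\kappa|_{Y_V}$ and form a congruence of $3$-secant conics to $S$. This accounts for the cubics and the congruence found in \cite{HS}.
\end{remark}

\begin{remark}
Although we did not need it, one also recovers the statement of \cite{HS} that the Hilbert scheme of $Y=Y_V$ is smooth of dimension $25$ at $[S]$. The bundles $E$ and $E^\vee\otimes E$ have no higher cohomology. Hence $T_\GG|_S=(V^\vee\otimes E)/(E^\vee\otimes E)$ has none, and its space of sections is $\operatorname{Hom}(V,W)/\mathbb C$, of dimension $34$. If $Y$ is defined by $v_1\wedge v_2+v_3\wedge v_4$, the image of this space in $H^0(N_{Y/\GG}|_S)=R$ is $\sum_i v_i\wedge W$, which equals $R$ by Lemma~\ref{lem:V}(i). Since $T_S$ has no cohomology, $h^0(N_{S/Y})=34-9=25$ and $h^1(N_{S/Y})=0$.
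\end{remark}

\section{An explicit example}\label{sec:example}

It remains to produce a subspace $V\subset W$ satisfying conditions (i) and (ii) of Lemma~\ref{lem:V}. Put $x=(x_1,x_2,x_3)$. By \eqref{eq:euler}, the cross product $a\mapsto x\times a$ identifies $E$ with the bundle of vectors $v\in\cO_S(F+L)^{\oplus3}$ such that $v\cdot x=0$. The wedge product is then given by $v\times v'=(v\wedge v')\,x$. The vector
\[
s_0=\big((t_0+t_1)x_1,\ t_0x_2,\ t_1x_3\big)
\]
is a section of $E$, because $s_0\cdot x=f$. Four more sections are $s_i=x\times a_i$, where
\[
a_1=(t_0,0,0),\qquad a_2=(0,t_0,0),\qquad a_3=(0,0,t_1),\qquad a_4=(t_1,0,t_0).
\]
Let $V=\langle s_0,\dots,s_4\rangle$, and let $m_{ij}\in R$ be the wedge product of $s_i$ and $s_j$. The triple product identities give $m_{0j}=s_0\cdot a_j$ and $m_{ij}=\det(x,a_i,a_j)$ for $i,j\geq1$. Explicitly,
\begin{align*}
m_{01}&=t_0(t_0+t_1)x_1, & m_{12}&=t_0^2x_3, & m_{23}&=t_0t_1x_1,\\
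m_{02}&=t_0^2x_2, & m_{13}&=-t_0t_1x_2, & m_{24}&=t_0^2x_1-t_0t_1x_3,\\
m_{03}&=t_1^2x_3, & m_{14}&=-t_0^2x_2, & m_{34}&=t_1^2x_2,\\
m_{04}&=t_1(t_0+t_1)x_1+t_0t_1x_3.
\end{align*}
Six of the nine monomials of $R$ appear in this list up to sign. The other three, namely $t_0^2x_1$, $t_0t_1x_3$ and $t_1^2x_1$, are obtained in turn from $m_{01}$, $m_{24}$ and $m_{04}$. So $\bigwedge^2V\to R$ is onto, which forces $\dim V=5$. Since $m_{02}+m_{14}=0$, the kernel is spanned by the bivector $s_0\wedge s_2+s_1\wedge s_4$, of rank $4$. This is (i). Finally, one of the Pfaffians defining $Y_V$ restricts on $P$ to
\[
m_{01}m_{23}-m_{02}m_{13}+m_{03}m_{12}=t_0^2t_1f\neq0,
\]
which proves (ii).

\end{document}
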